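\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\raag}{A_\Gamma}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\GG}{\mathbf{G}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\ex}{ex}
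\DeclareMathOperator{\nd}{nd}

\title{The outer automorphism group of the automorphism group of a right-angled Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute $\out(\aut(\raag))$ for every right-angled Artin group $\raag$. It is always an elementary abelian $2$-group, and we give a formula for its rank in terms of the graph $\Gamma$, together with explicit generators. This determines exactly when $\aut(\raag)$ is complete. Fullarton showed that the order of $\out(\aut(\raag))$ is unbounded; we show that its maximum over graphs with $n\geq 31$ vertices is $2^{(n+1)(n-4)}$.
\end{abstract}

\section{Overview}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let $n=|V|\geq1$. The \emph{right-angled Artin group} $\raag$ is generated by $V$, subject only to the relations that adjacent vertices commute. This paper determines all automorphisms of the group $\aut(\raag)$.

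The two extreme cases are classical. Hua--Reiner \cite{HR} showed that $\out(\GL(n,\Z))$ is trivial for $n=1$, is $\Z/2$ for odd $n>1$, and is $(\Z/2)^2$ for even $n$. Dyer--Formanek \cite{DF} showed that $\aut(F_n)$ is \emph{complete} for $n\geq2$: it is centreless and has only inner automorphisms. Fullarton \cite{F} found that the order of $\out(\aut(\raag))$ is unbounded as $\Gamma$ varies. He asked whether this group can be infinite, and for which graphs $\aut(\raag)$ is complete. Bregman--Fullarton \cite{BF} then constructed at least $2^{n(n-d-1)}$ outer automorphisms when $\Gamma$ is \emph{austere} with maximal valence $d$. (Austere means that $\Gamma$ has no non-trivial symmetry, no dominated vertex and no separating star.) These results are lower bounds for particular families of graphs. We give the exact answer for all graphs.

\begin{maintheorem}\label{A}
For every graph $\Gamma$ there is an integer $r(\Gamma)\geq 0$ such that
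\[\out(\aut(\raag))\cong(\Z/2)^{r(\Gamma)}.\]
If $\raag=\Z^k\times A_\Delta$, where $A_\Delta$ is non-trivial and centreless, then
\[
r(\Gamma)=\begin{cases}
\rev(\Delta)+\dim\Sigma(\Delta)+\tw(\Delta)+\ex(\Delta)&\text{if }k=0,\\
\rev(\Delta)+\dim\Sigma^*(\Delta)+\nd(\Delta)&\text{if }k=1,\\
\rev(\Delta)+\dim\Sigma^*(\Delta)&\text{if }k\geq2.
\end{cases}
\]
\end{maintheorem}

The terms are defined in Section 2. The numbers $\rev$, $\tw$, $\ex$ and $\nd$ count certain configurations in $\Delta$ up to symmetry. The spaces $\Sigma$ and $\Sigma^*$ are vector spaces over $\Z/2$, given by explicit linear conditions on signs attached to the components of star complements.

If $\raag$ is non-abelian then $\aut(\raag)$ is centreless \cite[Proposition 5.1]{F}, so it is complete exactly when every term in the relevant line of the formula vanishes. Theorem \ref{A} thus answers both of Fullarton's questions. It also gives the sharp form of his unboundedness theorem.

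\begin{maintheorem}\label{B}
Every non-negative integer occurs as $r(\Gamma)$. For $n\geq31$, the largest order of $\out(\aut(\raag))$ among graphs with $n$ vertices is $2^{(n+1)(n-4)}$. It is attained precisely by the austere graphs with $n+2$ edges.
\end{maintheorem}

In the centreless case we find four kinds of outer automorphism. \emph{Sign changes} generalise the examples of \cite{F}, and \emph{twists} generalise those of \cite{BF}. The other two kinds appear in neither paper. \emph{Reversals} are modelled on the classical automorphism of a holomorph which exchanges the left and right regular representations. The \emph{exceptional} automorphisms come from direct factors $\Z*\Z^m$ with $m\geq2$.

Most of the work lies in showing that there are no others. As in \cite{DF,Fo}, we follow the image of $\inn(\raag)$ under an automorphism, and as in Bridson--Vogtmann \cite{BV}, we make use of finite subgroups. The main step, Proposition \ref{key}, plays the finite generation of this image against a Magnus representation, in the spirit of \cite{BNS}.

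\textbf{Outline of paper.} Section 2 defines the invariants and collects the background results. Section 3 constructs the automorphisms. We prove Theorem \ref{A} for centreless groups in Section 4, and for groups with centre in Section 5. Theorem \ref{B} is proved in Section 6.

\section{Generators and invariants}

A vertex is \emph{social} if it is adjacent to all the others; the social vertices generate the centre of $\raag$. In Sections 2--4 we assume that $\Gamma$ has no social vertex. We write $A=\raag$ and $G=\aut(A)$, and identify $A$ with $\inn(A)$. Thus $gag^{-1}=g(a)$, and $A$ has trivial centraliser in $G$. Sets of vertices are identified with the full subgraphs they span. We write $\lk(v)$ for the set of neighbours of $v$, and $\st(v)=\lk(v)\cup\{v\}$. Non-adjacent vertices are understood to be distinct.

The components of the complement graph of $\Gamma$ generate the \emph{factors} of $A$, and $A$ is their direct product. We use the following standard consequence of the Centralizer Theorem of Servatius \cite{S}.
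\begin{equation}\label{normal}
\text{A non-trivial normal subgroup of a factor has trivial centraliser in that factor.}
\end{equation}

\textbf{The LS generators.} We say $s$ \emph{dominates} $u$, written $u\leq s$, if $\lk(u)\subseteq\st(s)$. This is a pre-order (see \cite{CV}). We write $\sim$ for the associated equivalence relation, call its equivalence classes simply \emph{classes}, and write $u<s$ if $u\leq s$ and $u\not\sim s$. Valence is constant on classes, and increases strictly along $<$. A vertex $s$ is \emph{minimal} if there is no $u<s$.

Let $\D_v$ be the group of functions $\Gamma\setminus\st(v)\to\Z$ that are constant on components. By Laurence \cite{L} and Servatius \cite{S}, the following maps generate $G$ (unmentioned vertices are fixed):
\begin{enumerate}
\item the \emph{inversions} $\iota_v\colon v\mapsto v^{-1}$;
\item the \emph{graph symmetries} $\sigma\in\aut(\Gamma)$;
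\item the \emph{transvections} $\tau_{su}\colon u\mapsto us$, for distinct $u\leq s$;
\item the \emph{partial conjugations} $\gamma_v^d\colon w\mapsto v^{d(w)}wv^{-d(w)}$, for $d\in\D_v$.
\end{enumerate}
The inversions generate $I\cong(\Z/2)^n$. We put $\iota_B=\prod_{v\in B}\iota_v$, and let $\chi_v\colon I\to\{\pm1\}$ record whether $v$ is inverted.

The generators of types 1, 3 and 4 generate a normal subgroup $G^0$, which contains every symmetry preserving each class. One checks on generators that $G^0$ preserves each factor, and that
\begin{equation}\label{upset}
\text{each }g\in G^0\text{ maps }\langle s\mid s\geq v\rangle\text{ to a conjugate of itself, for every }v\in V.
\end{equation}

\textbf{Shared components.} We say that $v$ \emph{separates} $u$ from $w$ if $u$ and $w$ lie in different components of $\Gamma\setminus\st(v)$. For non-adjacent $u$ and $v$, a \emph{shared component} is a component of both $\Gamma\setminus\st(u)$ and $\Gamma\setminus\st(v)$. The next lemma is well known \cite{GPR,DW}.

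\begin{lemma}\label{shared}
Let $u,v$ be non-adjacent. A component $C\not\ni v$ of $\Gamma\setminus\st(u)$ and a component $C'\not\ni u$ of $\Gamma\setminus\st(v)$ are equal or disjoint. Hence $w$ lies in a shared component if and only if $u$ separates $w$ from $v$ and $v$ separates $w$ from $u$. If $u\leq v$, every such $C$ is shared.
\end{lemma}
\begin{proof}
The connected set $C$ misses $\st(v)$, so it lies in $C'$ if it meets $C'$. The same holds with the roles exchanged. If $u\leq v$, all neighbours of $C$ lie in $\lk(u)\subseteq\lk(v)$, so $C$ is a whole component of $\Gamma\setminus\st(v)$.
\end{proof}

\textbf{The invariants.} All orbits below are orbits of $\aut(\Gamma)$. We write $\nd(\Gamma)$ for the number of orbits of vertices that dominate no other vertex.

A \emph{cluster} is a class of the equivalence relation on $V$ generated by $\leq$. A \emph{twisting pair} $(v,B)$ consists of a vertex $v$ dominating no other vertex, and a cluster $B$ disjoint from $\st(v)$, such that $\Gamma\setminus\st(s)$ is connected for all $s\in B$. Let $\tw(\Gamma)$ be the number of orbits of twisting pairs.

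A factor is \emph{exceptional} if it is $\Z*\Z^m$ with $m\geq2$, that is, if its component in the complement graph is a star with $m\geq2$ leaves. Let $\ex(\Gamma)$ be the number of values of $m$ that occur.

A set $X\subset V$ is \emph{reversible} if there is a partition $V=X\sqcup L\sqcup Z$, with $L$ possibly empty, such that:
\begin{itemize}
\item each vertex of $X$ is adjacent to all of $L$ and none of $Z$;
\item $X$ and $Z$ each have at least two vertices, $X$ is not a join, and $Z$ is connected;
\item no vertex of $Z$ separates two vertices of $X$.
\end{itemize}
The set $X$ determines $L$ and $Z$. Let $\rev(\Gamma)$ be the number of orbits of reversible sets.

A \emph{sign pattern} is a family $c=(c_v)_{v\in V}$ of $\{\pm1\}$-valued functions $c_v\in\D_v$ such that $c_v(Z)=c_v(u)$ whenever $Z$ is a shared component for $u$ and $v$. Sign patterns form an elementary abelian $2$-group under pointwise multiplication, and $\aut(\Gamma)$ acts on it. For distinct $u\leq s$ and $d\in\D_u$, define a function $d^s$ on $\Gamma\setminus\st(s)$ by
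\[d^s(w)=d(w)\text{ for }w\neq u,\qquad d^s(u)=d(s)\text{ if }u\notin\st(s).\]
A sign pattern is \emph{admissible} if $c_u^s=\pm c_s$ for all distinct $u\leq s$, and $(\sigma c)_v=\pm c_v$ for all $\sigma\in\aut(\Gamma)$ and $v\in V$. Here the signs may depend on $(u,s)$ and $(\sigma,v)$. It is \emph{strict} if $c_u^s=c_s$ for all distinct $u\leq s$, and $\sigma c=\pm c$ for all $\sigma$. We set
\begin{align*}
\Sigma(\Gamma)&=\{\text{admissible patterns}\}/\{\text{patterns with every }c_v\text{ constant}\},\\
\Sigma^*(\Gamma)&=\{\text{strict patterns}\}/\{\pm1\}.
\end{align*}

\begin{lemma}\label{revlem}
Let $X$ be reversible, with $L$ and $Z$ as above.
\begin{enumerate}
\item For $x\in X$, the graph $\Gamma\setminus\st(x)$ is disconnected. One component is $Z$, and the others lie in $X$. For any sign pattern, $c_x$ is constant.
\item Every other reversible set is disjoint from $X$.
\item Let $u\leq s$. If $s\in X$ then $u\in X$. If $u\in X$ and $s\notin X$, then $s\in L$ and $\Gamma\setminus\st(s)\subseteq Z$.
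\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $X$ is not a join, $x$ has a non-neighbour $y\in X$. For every such $y$, the set $Z$ is a shared component for $x$ and $y$.

(2) Suppose $x\in X\cap X'$. The set $X$ is the component of $x$ in the complement graph of $\Gamma\setminus Z$, so $X\neq X'$ forces $Z\neq Z'$. By (1), $Z\subseteq X'$ and $Z'\subseteq X$. A vertex of $Z'$ then separates $x$ from the vertices of $Z$, contradicting the reversibility of $X'$.

(3) Let $s\in X$. A vertex of $Z$ has a neighbour in $Z$, and a vertex of $L$ is adjacent to a non-neighbour of $s$ in $X$. So neither is dominated by $s$. Now let $u\in X$. If $s\in Z$, then $\{u\}$ is a component of $\Gamma\setminus\st(s)$, so $s$ separates two vertices of $X$. If $s\in L$, then $\st(s)$ contains $X$ and $\lk(u)\supseteq L$.
\end{proof}

\textbf{Linear representations.} Let $\rho$ be the action of $G$ on $H=H_1(A;\C)$, and let $T=\ker\rho$. The filtration of $H$ by valence is $G$-invariant. Its associated graded space is $\bar H=\bigoplus_X H_X$, where $H_X$ has the class $X$ as a basis. Let $\bar\rho$ be the action on $\bar H$, and let $U=\ker\bar\rho$. Then $T\leq U\leq G^0$ and $\bar\rho(G^0)=\prod_X\GL(|X|,\Z)$.

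Let $\mathfrak m$ be the augmentation ideal of $\C A$. For $j\geq1$, let $\GG_j$ be the Zariski closure of the image of $G$ in $\GL(\C A/\mathfrak m^{j+1})$. Thus $\GG_1$ is the closure of $\rho(G)$. The kernel of $\GG_j\to\GL(\bar H)$ is unipotent. The Magnus embedding \cite{DK} shows that the quotients $\C A/\mathfrak m^{j+1}$ separate the elements of $A$, so $U$ is residually torsion-free nilpotent. In particular, $U$ is torsion-free, and no non-trivial element is conjugate in $U$ to its inverse.

\textbf{The Torelli group.} Let $\mathfrak a$ be the graded Lie ring of the lower central series of $A$. It is additively free and is graded by multidegree in the vertices \cite{DK}. It has trivial centre, because $A$ does \cite{W}. The Johnson homomorphisms $\J_1$ and $\J_2$ map $T$ and $[T,T]$, respectively, to derivations of $\mathfrak a$ of degrees $1$ and $2$. They are $G$-equivariant, and $\J_2([g,h])=[\J_1(g),\J_1(h)]$.

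\begin{theorem}[Day \cite{D}, Wade \cite{W}, Toinet \cite{T}]\label{torelli}
The group $T$ is generated by the partial conjugations of single components, together with the maps $w\mapsto w[x,y]$, where $w,x,y$ are distinct, $w\leq x,y$, and $\{x,y\}$ is a non-adjacent unordered pair. The images of these generators under $\J_1$ are linearly independent. The group $T/A$ is residually torsion-free nilpotent.
\end{theorem}

We identify $H_1(T)$ with $\J_1(T)$. It is the direct sum of its weight lattices for $I$. The generator $w\mapsto w[x,y]$ has weight $\chi_w\chi_x\chi_y$, and the lattice of weight $\chi_v$ consists of the derivations
\[\delta_v^d=\J_1(\gamma_v^d)\colon w\mapsto d(w)[v,w]\qquad(d\in\D_v).\]
The subgroup $\J_1(A)$ is spanned by those with $d$ constant, so it is a direct summand.

Fix non-adjacent $u,v$. An \emph{index} for this pair is either $0$ or a shared component $Z$. For $d\in\D_u$ put $\lambda_0(d)=d(v)$ and $\lambda_Z(d)=d(Z)-d(v)$. These integers can be prescribed independently. Define $\lambda_i(e)$ for $e\in\D_v$ symmetrically.

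\begin{lemma}\label{bracket}
There are linearly independent derivations $\omega_i$ such that
\[[\delta_u^d,\delta_v^e]=\sum_i\lambda_i(d)\lambda_i(e)\,\omega_i\qquad(d\in\D_u,\ e\in\D_v).\]
If every $\lambda_i(d)\lambda_i(e)$ vanishes, then $\gamma_u^d$ and $\gamma_v^e$ commute.
\end{lemma}
\begin{proof}
Write $\gamma_u^d$ as $u^{d(v)}$ times partial conjugations of components not containing $v$, and do likewise for $\gamma_v^e$. These partial conjugations fix $u$ and $v$, so they commute with both. By Lemma \ref{shared}, two of them commute unless they move the same shared component. This gives both claims, with $\omega_0=\mathrm{ad}[u,v]$, and with $\omega_Z$ sending $z\in Z$ to $\pm[[u,v],z]\neq0$ and all other vertices to $0$. As $\omega_0(u)\neq0$, the $\omega_i$ are independent.
\end{proof}

\section{Constructing the automorphisms}

Part (1) of the following lemma is Burnside's classical observation.

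\begin{lemma}\label{extend}
\begin{enumerate}
\item If an endomorphism of $G$ restricts to an automorphism $\theta$ of $A$, it is conjugation by $\theta$. In particular, an automorphism of $G$ is determined by its restriction to $A$.
\item Let $\alpha\colon A\to G$ be an injective homomorphism with normal image, such that
\begin{equation}\label{star}
a\,\alpha(x)\,a^{-1}=\alpha\big(\alpha(a)(x)\big)\qquad(a,x\in A).
\end{equation}
Then $\alpha$ extends to an automorphism $\Psi$ of $G$, given by $\alpha(\Psi(g)(x))=g\alpha(x)g^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply the endomorphism to $gag^{-1}=g(a)$. In (2), the formula defines an endomorphism $\Psi$ with $\Psi(\alpha(a))=a$, and \eqref{star} says that $\Psi(a)=\alpha(a)$. So $\Psi^2=1$ by (1).
\end{proof}

\textbf{Twists.} Suppose that the cluster $B$ misses some star $\st(v)$, and that $\Gamma\setminus\st(s)$ is connected for all $s\in B$. Distinct vertices $w\leq s$ of $B$ are then adjacent, since otherwise $\{w\}$ would be a component of $\Gamma\setminus\st(s)$ not containing $v$. Hence
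\begin{equation}\label{central}
B\text{ is connected, and }\iota_B\text{ commutes with every transvection.}
\end{equation}
Given an $\aut(\Gamma)$-invariant set $\mathcal F$ of twisting pairs, define a homomorphism $f\colon A\to I$ by $f(v)=\prod_{(v,B)\in\mathcal F}\iota_B$. We call $f$ a \emph{twisting function}. For austere graphs, the next construction is that of Bregman--Fullarton \cite[Section 4]{BF}.

\begin{prop}\label{twist}
There is an automorphism $\Theta_f$ of $G$ which fixes $I$ pointwise and satisfies
\[\Theta_f(v)=vf(v),\qquad\Theta_f(\gamma_v^d)=\gamma_v^d\prod_{(v,B)\in\mathcal F}\iota_B^{d(B)}.\]
\end{prop}
\begin{proof}
Since $f(v)$ fixes $\st(v)$, the assignment $v\mapsto vf(v)$ and the identity on $I$ define an automorphism $\alpha$ of $A\rtimes I$ with $\alpha^2=1$. This gives \eqref{star}. The subgroup $\alpha(A)=\{af(a)\mid a\in A\}$ is normalised by $A\rtimes I$, and by $\aut(\Gamma)$ since $\mathcal F$ is invariant.

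Let $g$ be a transvection or a non-inner partial conjugation. Then $g$ commutes with $f(A)$, by \eqref{central} and because $f(A)$ inverts no vertex with a separating star. Also $f\circ g=f$, because $f$ kills each vertex that dominates another. So $\alpha(A)$ is normal in $G$, and Lemma \ref{extend} provides $\Theta_f$, which agrees with $\alpha$ on $A\rtimes I$.

The last formula is clear if $d$ is constant. Otherwise, put $k=d(w)$. Then $\gamma_v^d$ conjugates $\alpha(w)$ to $v^kwv^{-k}f(w)=\alpha(v^kw^{\epsilon}v^{-k})$, where $\epsilon=\chi_w(f(v))^k$, as required.
\end{proof}

\textbf{Sign changes and reversals.} Let $c$ be an admissible pattern, and let $\X$ be an $\aut(\Gamma)$-invariant collection of reversible sets. If $v\in X\in\X$, put $\hat c_v=c_v1_Z$, where $1_Z$ is the indicator function of the set $Z$ belonging to $X$. For all other $v$, put $\hat c_v=c_v$. Let $p_v=\gamma_v^{\hat c_v}$.

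\begin{prop}\label{signs}
There is an automorphism $\Psi_{c,\X}$ of $G$ which fixes $I$ pointwise and maps each $v$ to $p_v$. Moreover $\Psi_{c,\X}\Psi_{c',\X'}=\Psi_{cc',\X\triangle\X'}$, where $\triangle$ is the symmetric difference.
\end{prop}
\begin{proof}
Partial conjugations by equal or adjacent vertices commute, so $v\mapsto p_v$ defines a homomorphism $\alpha\colon A\to G$. Its image is clearly normalised by $I$ and $\aut(\Gamma)$. We treat the other generators in turn.

\emph{Partial conjugations.} Let $u,v$ be non-adjacent. There is an index $i$ at which $\lambda_i(\hat c_u)$ and $\lambda_i(\hat c_v)$ are $\pm1$, while both vanish at all other indices. Indeed, $i=Z$ if $u,v\in X\in\X$, and otherwise $i=0$. (If $u\in X$ and $v\in Z$, the pair has no shared component, as $v$ separates no two vertices of $X$.) Given $d\in\D_u$, put $d^*(v)=\lambda_i(d)/\lambda_i(\hat c_u)$. By Lemma \ref{bracket}, $p_u^{-d^*(v)}\gamma_u^d$ commutes with $p_v$. So
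\begin{equation}\label{pc}
\gamma_u^d\,p_v\,\gamma_u^{-d}=p_u^{d^*(v)}\,p_v\,p_u^{-d^*(v)}.
\end{equation}
For $d=1$ we have $d^*=\hat c_u$. This proves \eqref{star} for vertices, and hence in general.

\emph{Transvections.} Let $\tau=\tau_{su}$ and $v\neq u$. If $v\in\st(s)$, then $\tau$ commutes with $p_v$. If not, then $v\notin\st(u)$, and $\tau$ commutes with $p_v$ provided that $\hat c_v(u)=\hat c_v(s)$. This could fail only if $v$ separates $u$ from $s$. But then $\{u\}$ is a shared component for $v$ and $s$. It is not the index $i$ above, since $|Z|\geq2$, so the equality holds.

It remains to conjugate $p_u$. Write $c_u^s=\eta c_s$ with $\eta=\pm1$. By Lemma \ref{revlem}(3), also $\hat c_u^s=\eta\hat c_s$. If $u$ and $s$ are adjacent, then $\tau p_u\tau^{-1}=p_up_s^\eta$. If not, then $c_u$ is constant by Lemma \ref{shared}, and so $c_s$ is constant too. By Lemma \ref{revlem}(3), either neither vertex lies in a member of $\X$, or both lie in the same member. In these two cases, respectively,
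\[\tau p_u\tau^{-1}=(us)^{c_u}\qquad\text{and}\qquad\tau p_u\tau^{-1}=(\gamma_s^{1_Z}\gamma_u^{1_Z})^{c_u}.\]
Both lie in $\alpha(A)$. As $\tau^{-1}=\iota_s\tau\iota_s$, we conclude that $\alpha(A)$ is normal. In every case,
\begin{equation}\label{eta}
\tau p_u\tau^{-1}\equiv p_up_s^\eta\pmod{[\alpha(A),\alpha(A)]}.
\end{equation}

\emph{Injectivity.} By \eqref{star}, each $p_v$ fixes $\ker\alpha$ pointwise. As $\ker\alpha$ is normal in $A$, it is centralised by every $p_v(w)w^{-1}$. Its centraliser is therefore a normal subgroup meeting each factor non-trivially. So $\ker\alpha=1$ by \eqref{normal}.

Lemma \ref{extend} now gives $\Psi_{c,\X}$, and its formula shows that $I$ is fixed. By \eqref{pc}, $\Psi_{c,\X}(\gamma_u^d)=\gamma_u^{d^*}$. If $u$ lies in no member of $\X$, then $d^*=c_ud$. If $u\in X\in\X$, then $d^*=c_ud^\flat$, where $d^\flat$ equals $d(Z)$ on $Z$ and $d(Z)-d$ elsewhere. The product rule follows, since $d\mapsto d^\flat$ is a linear involution and $c_u$ is constant for $u$ in any reversible set.
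\end{proof}

\textbf{Exceptional automorphisms.} Let $A'=\langle v\rangle*Y$, where $Y=\Z^m$ and $m\geq2$, and let $\iota_Y$ invert all generators of $Y$.

\begin{prop}\label{exceptional}
There is an automorphism $\xi$ of $\aut(A')$ of order two such that $\xi(v)=v\iota_Y$, and such that for $y\in Y$, the map $\xi(y)$ fixes $Y$ and sends $v$ to $y^{-1}vy^{-1}$.
\end{prop}
\begin{proof}
Consider the Bass--Serre tree whose vertices are the conjugates of $Y$, with edges the translates of $e=(Y,vYv^{-1})$. Each LS generator is inner or preserves both $Y$ and $Yv^{\pm1}Y$, so $\aut(A')$ acts on this tree. Let $(y,y')$ denote the map $v\mapsto y^{-1}vy'$. The stabilisers of the vertex $Y$ and of the oriented edge $e$ are
\[G_Y=(Y\times Y)\rtimes(\GL(Y)\times\langle\iota_v\rangle),\qquad G_e=(1\times Y)\rtimes\GL(Y),\]
where $\iota_v$ exchanges the two copies of $Y$. The involution $v\iota_v$ reverses $e$, so
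\[\aut(A')=G_Y*_{G_e}\langle G_e,v\iota_v\rangle.\]
The rules $(y,y')\mapsto(y^{-1},y')$ and $\iota_v\mapsto\iota_v\iota_Y$, with the identity on $\GL(Y)$, define an involution of $G_Y$ fixing $G_e$ pointwise. Extend it by the identity on $\langle G_e,v\iota_v\rangle$. The formulas follow from $v=(v\iota_v)\iota_v$ and $y=(y^{-1},y^{-1})$.
\end{proof}

The group $G$ is a direct product of wreath products $\aut(A')\wr S_l$, one for each isomorphism type of factor $A'$. Applying $\xi$ at every factor isomorphic to $\Z*\Z^m$ therefore gives an automorphism $\Xi_m$ of $G$.

\begin{prop}\label{lower}
The automorphisms $\Psi_{c,\X}$, $\Theta_f$ and $\Xi_m$ generate an elementary abelian $2$-subgroup of $\out(G)$ of rank $\rev(\Gamma)+\dim\Sigma(\Gamma)+\tw(\Gamma)+\ex(\Gamma)$.
\end{prop}
\begin{proof}
We have $\Theta_f\Theta_{f'}=\Theta_{ff'}$. If $(v,B)$ is a twisting pair, then $B$ meets no reversible set, by Lemma \ref{revlem}(1), so $\hat c_v(B)$ is odd. Hence $\Theta_f\Psi_{c,\X}$ and $\Psi_{c,\X}\Theta_f$ both send $v$ to $p_vf(v)$, and they are equal.

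If every $c_v$ is constant, $\Psi_{c,\emptyset}$ is conjugation by an element of $I$. The vertices of an exceptional factor have connected star complements, and belong to no twisting pair or reversible set. Up to inner automorphisms we may take $c_v=1$ on them, and then each $\Xi_m$ commutes with the other generators.

So we have a homomorphism to $\out(G)$ from an elementary abelian group of the stated rank. An element of its kernel preserves $A$. It therefore involves no $\Xi_m$, and satisfies $p_vf(v)\in A$ for all $v$. Applying $\rho$ gives $f=1$. Applying $\J_1$ then shows that every $\hat c_v$ is constant. Thus the kernel is trivial.
\end{proof}

\section{Proof of Theorem A: centreless right-angled Artin groups}

Fix $\Phi\in\aut(G)$. We will compose $\Phi$ with the automorphisms of Section 3 until it preserves $A$. Put $N=\Phi(A)$ and $I'=\Phi(I)$. The characters $\chi'_v=\chi_v\Phi^{-1}$ form a basis of the character group of $I'$.

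\subsection{The action on $\bar H$}

\begin{lemma}\label{rankn}
Let $F\leq G$ be isomorphic to $(\Z/2)^n$. Then $F\leq G^0$, and $\bar\rho(F)$ is the group of all sign changes in a basis of $\bar H$ adapted to the summands $H_X$. Moreover $F$ is conjugate to $I$ in each $\GG_j$.
\end{lemma}
\begin{proof}
Since $U$ is torsion-free, $\bar\rho$ is injective on $F$. So $\bar\rho(F)$ consists of all sign changes in some basis, and is generated by reflections. Such a reflection permutes the $H_X$ as some symmetry $\sigma$ permutes the classes. If this permutation is non-trivial, it is a transposition of two singleton classes $\{u\},\{v\}$. Every other vertex $x$ then satisfies $\sigma(x)\sim x$, so it is adjacent to $u$ if and only if it is adjacent to $v$. This gives $u\sim v$, a contradiction.

Thus $F\leq G^0$, and the basis is adapted to the $H_X$. So $\bar\rho(F)$ is conjugate to $\bar\rho(I)$ under $\prod\SL(H_X)$, which lies in the image of $\GG_j$. Finally, in characteristic zero, finite subgroups with the same image modulo a unipotent normal subgroup are conjugate.
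\end{proof}

\begin{lemma}
The group $N$ lies in $G^0$ and acts on each $H_X$ by scalars $\pm1$.
\end{lemma}
\begin{proof}
The group $\langle v\iota_v,\ker\chi_v\rangle$ is isomorphic to $(\Z/2)^n$. Applying Lemma \ref{rankn} to its image and to $I'$ gives $N\leq G^0$.

Let $m=|X|$, and take an $I'$-eigenbasis of $H_X$. Its characters $\psi_1,\dots,\psi_m$ are independent. The element $\Phi(v)$ commutes with $\ker\chi'_v$ and is inverted by $\Phi(\iota_v)$. The restrictions of the $\psi_i$ to $\ker\chi'_v$ are distinct unless $\chi'_v=\psi_i\psi_j$ for some $i\neq j$. So $\Phi(v)$ is diagonal with entries $\pm1$, apart from one $2\times2$ block in this last case. By independence of the $\chi'_v$, such a block occurs for at most $m-1$ vertices $v$.

On such a block, the involution $\Phi(v\iota_v)$ is $\pm1$ or a reflection. Invariance under $\Phi(v)$ therefore imposes at most one linear condition on a diagonal quadratic form. Hence $N$ preserves a non-zero quadratic form on $H_X$. As $N$ is normal, the space of $N$-invariant forms is invariant under $\GL(m,\Z)$. By irreducibility it contains all quadratic forms, and so $N$ acts by $\pm1$.
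\end{proof}

By these two lemmas there is a unique homomorphism $f\colon A\to I$ such that $\Phi(af(a))\in U$ for all $a\in A$. Since $U$ is normal,
\begin{equation}\label{equiv}
f(g(a))=gf(a)g^{-1}\quad\text{whenever }g\in G\text{ and }gf(a)g^{-1}\in I.
\end{equation}

\begin{lemma}\label{constraints}
If $f(v)$ inverts $s$, then $s\notin\st(v)$ and $\Gamma\setminus\st(s)$ is connected. If $w\leq s$ and $w\neq v$, then $f(v)$ inverts both or neither of $w$ and $s$.
\end{lemma}
\begin{proof}
Suppose that $g\in G$ has infinite order, fixes $v$, and is conjugated to $g^{-1}$ by $f(v)$. Then $vf(v)$ also conjugates $g$ to $g^{-1}$. So $g^2$ lies in the normal subgroup $\Phi^{-1}(U)$ and is conjugate there to its inverse, which is impossible. For the first claim, take $g$ to be the partial conjugation by $s$ of a component not containing $v$. For the second, take $g\colon w\mapsto sws$.
\end{proof}

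\begin{lemma}\label{normalise}
After precomposing $\Phi$ with some of the $\Xi_m$, every non-minimal vertex $s$ has a vertex $u<s$ such that $f(u)$ fixes $s$.
\end{lemma}
\begin{proof}
For an exceptional factor $\langle v\rangle*Y$, Lemma \ref{constraints} gives $f(v)\in\{1,\iota_Y\}$. By \eqref{equiv}, which case occurs depends only on the rank $m$ of $Y$. Precomposing with $\Xi_m$ in the second case, we may assume that $f(v)=1$ for all such $v$.

Suppose the claim fails for $s$, and let $u<s$. By Lemma \ref{constraints}, $u$ is not adjacent to $s$, and the component $\{u\}$ is the whole of $\Gamma\setminus\st(s)$. In particular, $u$ is the only vertex strictly below $s$. Any non-neighbour $w$ of $u$ satisfies $\lk(w)\subseteq V\setminus\{u\}=\st(s)$, so $w\sim s$. Comparing valences, $u$ is the only non-neighbour of $w$. The component of $u$ in the complement graph is thus a star with centre $u$. It has at least two leaves, as $u\not\sim s$. Hence $f(u)=1$, a contradiction.
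\end{proof}

We assume this normalisation from now on. Put
\[t_v=\Phi(vf(v))\in U,\qquad \widetilde P=\langle t_v\mid v\in V\rangle,\qquad P=N\cap U.\]
Since $f(v)$ fixes $v$, we have $t_v^2=\Phi(v^2)$, and each $r\in I'$ conjugates $t_v$ to $t_v^{\chi'_v(r)}$. Thus $NI'=\widetilde P\rtimes I'$ and $\widetilde P=NI'\cap U$. So $P$ has finite index in both $N$ and $\widetilde P$. It is finitely generated and normal in $G$. Its centraliser in $G$ is trivial, because roots in $A$ are unique, so an automorphism of $A$ is determined on a finite index subgroup. For $u<s$ as in Lemma \ref{normalise}, we have
\begin{equation}\label{move}
\Phi(\tau_{su}^2)\,t_u^2\,\Phi(\tau_{su}^2)^{-1}=\Phi(us^2)^2=(t_ut_s^2)^2.
\end{equation}

\subsection{Using finite generation}

For $b\in V$, let $U_b\leq U$ be the subgroup preserving the exponent sum $e_b\colon A\to\Z$ of $b$. It contains $T$, and it equals $U$ if $b$ is minimal.

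\begin{prop}\label{key}
If $P\leq U_b$, there is a homomorphism $\kappa_b\colon U_b\to\Z$, non-trivial on $P$, such that $\kappa_b(\iota g\iota)=\chi_b(\iota)\kappa_b(g)$ for all $\iota\in I$ and $g\in U_b$.
\end{prop}
\begin{proof}
\emph{Step 1: a Magnus representation.} The group $K=\ker e_b$ consists of copies of $A_{V\setminus\{b\}}$, indexed by $\Z$, amalgamated along $A_{\lk(b)}$. It is a right-angled Artin group on the generators $\lk(b)$ and $b^iwb^{-i}$, for $i\in\Z$ and $w\notin\st(b)$. Hence
\[H_1(K)=\Z^{\lk(b)}\oplus\Z[b^{\pm1}]^{V\setminus\st(b)},\]
and $U_b$ acts on this module $\Z[b^{\pm1}]$-linearly. By \eqref{upset}, it preserves a filtration with one quotient for each class $X$, generated by $X'=X\setminus\{b\}$. If $X'\subseteq\lk(b)$, then $U_b$ acts trivially on this quotient. Otherwise $X'$ misses $\st(b)$, and $U_b$ acts through a homomorphism
\[\mu_X\colon U_b\to\GL(|X'|,\Z[b^{\pm1}]),\qquad\mu_X\equiv1\pmod{b-1}.\]

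\emph{Step 2: some $\mu_X$ is non-trivial on $P$.} Suppose not, and let $K_1=K,K_2,\dots$ be the lower central series of $K$. Then $P$ acts trivially on the quotients of a finite filtration of $H_1(K)$, and so likewise on each $K_l/K_{l+1}$. By Kaloujnine's theorem, its image in each $\aut(K/K_l)$ is nilpotent. As $P$ is finitely generated, so is every subgroup of this image.

Some $g\in P$ moves $b$. Then $[g,b]$ is a non-trivial element of $P$ in the factor containing $b$. By \eqref{normal}, there is $a\in P\cap A$ with $k=[b,a]\neq1$. This $k$ lies in $P\cap K$ and is killed by the retraction $A\to A_{\st(b)}$. Choose $l$ with $k\in K_l\setminus K_{l+1}$. The class of $k$ in the multigraded group $K_l/K_{l+1}$ involves at least one, and only finitely many, of the generators $b^iwb^{-i}$. The classes of the elements $b^ikb^{-i}\in P$ therefore span a group of infinite rank.

The graded Lie ring of $K$ has trivial centre. This follows by applying \cite{W} to the subgroups generated by finitely many, and at least two, copies of $A_{V\setminus\{b\}}$, all of which are centreless. So the elements $b^ikb^{-i}$ generate an infinitely generated subgroup of $\aut(K/K_{l+2})$, a contradiction.

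\emph{Step 3: its determinant is non-trivial on $P$.} Fix such an $X$. Choose $i\geq1$ maximal with $\mu_X(P)\equiv1$ modulo $(b-1)^i$, and write
\[\mu_X(g)\equiv1+(b-1)^i\ell(g)\pmod{(b-1)^{i+1}}\qquad(g\in P).\]
Then $\ell$ is a non-zero additive homomorphism. The entries of $\mu_X(g)$ are the Fox derivatives $\partial g(w)/\partial x$, for $w,x\in X'$, evaluated in $\Z[b^{\pm1}]$. These derivatives carry $\mathfrak m^{j+1}$ into the ideal $(b-1)^j$. So for $j>i$, the entries of $\ell(g)$ are linear functions of the matrix of $g$ in $\GG_j$.

Let $\mathbf P$ be the Zariski closure of $P$ in $\GG_j$. It is normal. It is also the closure of $\widetilde P$, since unipotent groups are connected. The $\GG_j$-module $\mathbf P/[\mathbf P,\mathbf P]$ is thus spanned by the images of the $t_v$, which have distinct weights for $I'$. By Lemma \ref{rankn}, each weight of $I$ also occurs in it at most once. Now $\ell$ extends to a homomorphism of algebraic groups on $\mathbf P$. So the same is true of the complex span $S$ of $\ell(P)$, which is a quotient $I$-module. Here $\iota\in I$ acts on $S$ as $\chi_b(\iota)^i$ times conjugation by the diagonal matrix $(\chi_w(\iota))_{w\in X'}$.

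The transvections between vertices of $X'$ normalise $P$, so $S$ is invariant under conjugation by $\SL(|X'|,\Z)$. If $S$ contained a non-scalar matrix, it would contain all matrices of trace zero. But the matrix units in positions $(w,x)$ and $(x,w)$ have the same weight for $I$. So $S$ consists of scalars, and $\det\mu_X$ is non-trivial on $P$.

For $g\in U_b$, the unit $\det\mu_X(g)$ is congruent to $1$ modulo $b-1$, so it has the form $b^{\kappa_b(g)}$. Conjugating $g$ by $\iota_b$ replaces $b$ by $b^{-1}$ in $\mu_X(g)$, and the other inversions leave the determinant unchanged. So $\kappa_b$ is as required.
\end{proof}

By Lemma \ref{rankn}, we may fix $h\in\GG_1$ conjugating $\rho(I)$ to $\rho(I')$. Let $\psi_b$ be the character of $I'$ corresponding to $\chi_b$ under $h$. The $\psi_b$ are the weights of $I'$ on $H$.

\begin{prop}\label{degreeone}
Every $t_v$ lies in $T$, and the $\J_1(t_v)$ are linearly independent. Their span $\mathfrak n\subseteq H_1(T;\C)$ is $G$-invariant and has a basis $\{\delta_v^{d_v}\mid v\in V\}$, with each $d_v\in\D_v$ primitive.
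\end{prop}
\begin{proof}
We first check that $H_1(U;\C)$ is a semisimple rational $\GG_1$-module. The element $\iota_V$ is central in $G/U$. It acts by $-1$ on $H_1(T;\C)$ and trivially on $H_1(\rho(U);\C)$. Its eigenspaces therefore split $H_1(U;\C)$ as the sum of $H_1(\rho(U);\C)$ and a quotient of $H_1(T;\C)$, and both are rational $\GG_1$-modules. The closure of $\rho(U)$ acts trivially. It is the unipotent radical of $\GG_1$, because $U$ contains $\tau_{su}$ for all $u<s$. This gives semisimplicity.

Let $x_v\in H_1(U;\C)$ be the class of $t_v$. The span $W$ of the $x_v$ is also the span of $P$, so it is a submodule. The non-zero $x_v$ have distinct weights for $I'$, so every $I'$-invariant subspace of $W$ is spanned by some of them.

We claim that $x_s=0$ if $s$ is not minimal. Choose $u<s$ as in Lemma \ref{normalise}, and let $W'$ be spanned by the $x_y$ with $y>u$. Let $g\in G^0$ and $y>u$. By \eqref{upset}, $\Phi(g)t_y^2\Phi(g)^{-1}=\Phi(g(y))^2$ is conjugate under $N$ to the square of an element of $\langle t_z\mid z>u\rangle\rtimes I'$. Such a square lies in $\langle t_z\mid z>u\rangle$, and $N\leq UI'$ acts diagonally on the $x_v$. So $W'$ is invariant under $\Phi(G^0)$. This subgroup is normal of finite index, so $W'$ has a $\Phi(G^0)$-invariant complement $W''$ in $W$. It is spanned by the remaining $x_v$, so it contains $x_u$. By \eqref{move} it also contains $x_u+2x_s$. Hence $x_s\in W'\cap W''=0$.

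For each minimal $b$, Proposition \ref{key} shows that $\chi_b$ is a weight of $I$ on $W$. Counting dimensions, these are all the weights, and $x_v\neq0$ for each minimal $v$. So for minimal $v$ we have $\chi'_v=\psi_b$ for some $b$. The weights of $\ker\psi_b$ on $H$ are distinct, and $\rho(t_v)$ commutes with this group. Thus $\rho(t_v)$ is diagonalisable as well as unipotent, and $t_v\in T$. For non-minimal $s$ we argue by induction along $<$. If $t_u\in T$, then \eqref{move} gives $\rho(t_s)^4=1$, so $t_s\in T$.

Now $P\leq T$, so Proposition \ref{key} applies to every vertex $b$. The space $\mathfrak n$ is spanned by $\J_1(P)$, so it is $G$-invariant and defined over $\mathbb Q$. It has dimension at most $n$, and every $\chi_b$ occurs in it. The remaining claims follow.
\end{proof}

\subsection{Identifying the image of $A$}

\begin{lemma}\label{shape}
Let $u,v$ be non-adjacent. There is exactly one index $i$ with $\lambda_i(d_u)\neq0$, and it is also the only index with $\lambda_i(d_v)\neq0$. If $i$ is a shared component $Z$, then $d_u$ and $d_v$ both have support $Z$, and no vertex of $Z$ separates $u$ from $v$.
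\end{lemma}
\begin{proof}
Since the $\J_1(t_v)$ are independent,
\begin{equation}\label{ideal}
[T,P]\leq\widetilde P\cap[T,T]=[\widetilde P,\widetilde P].
\end{equation}
Apply $\J_2$ and take the part of weight $\chi_u\chi_v$. We find that $[\delta_u^d,\delta_v^{d_v}]$ is a multiple of $[\delta_u^{d_u},\delta_v^{d_v}]$ for every $d\in\D_u$, and similarly with $u$ and $v$ exchanged. By Lemma \ref{bracket}, $\lambda_i(d_u)$ and $\lambda_i(d_v)$ are non-zero for the same indices, and there is at most one such index. In particular, for every non-adjacent pair $x,y$:
\begin{quote}
if $d_x(y)\neq0$, then $d_y(x)\neq0$, and $d_x$ takes the value $d_x(y)$ on each shared component for $x$ and $y$.
\end{quote}

If $d_u(v)\neq0$ we are done, with $i=0$. Suppose $d_u(v)=0$, and let $w$ be any vertex with $d_u(w)\neq0$. Then $u$ separates $v$ from $w$. If $w$ separated $u$ from $v$, then $v$ would lie in a shared component for $u$ and $w$, giving $d_u(v)=d_u(w)$. So it does not, and $d_w(v)=d_w(u)\neq0$. Hence $d_v(w)\neq0=d_v(u)$, and $v$ separates $u$ from $w$. By Lemma \ref{shared}, $w$ lies in a shared component $Z$ for $u$ and $v$, and $\lambda_Z(d_u)\neq0$. There is only one such $Z$, so it is the support of $d_u$. The same argument applies to $d_v$.
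\end{proof}

\begin{lemma}\label{istwist}
The homomorphism $f$ is a twisting function.
\end{lemma}
\begin{proof}
The space $\mathfrak n$ has two eigenbases for $I'$, namely the $\J_1(t_v)$ and the $h\delta_b^{d_b}$. So there is a permutation $\beta$ of $V$ with $\chi'_v=\psi_{\beta(v)}$, and corresponding basis vectors are proportional. If $u$ and $v$ are adjacent, then $t_u^2$ and $t_v^2$ commute, and so do $\J_1(t_u)$ and $\J_1(t_v)$. The element $h$ acts by an automorphism of $\mathfrak a\otimes\C$, so Lemmas \ref{bracket} and \ref{shape} show that $\beta(u)$ and $\beta(v)$ are adjacent. As $\Gamma$ is finite, $\beta\in\aut(\Gamma)$.

By Proposition \ref{degreeone}, $\rho(N)=\rho\Phi(f(A))$ is finite. It is normal in $\GG_1$, and so it is centralised by the identity component. The diagonal matrix $h^{-1}\rho\Phi(f(v))h\in\rho(N)$ therefore commutes with every $\rho(\tau_{su})$, so its entries are constant on clusters. Its entry at $\beta(w)$ is $\chi_w(f(v))$. Hence $f(v)$ is a product of elements $\iota_B$, with each $B$ a cluster.

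By Lemma \ref{constraints}, each such $B$ misses $\st(v)$ and consists of vertices with connected star complements. By \eqref{central} and \eqref{equiv}, $f\circ\tau_{su}=f$. So $f(s)=1$ whenever $s$ dominates another vertex. Finally, \eqref{equiv} gives invariance under $\aut(\Gamma)$.
\end{proof}

Replace $\Phi$ by $\Phi\Theta_f$. Now $\Phi(v)=t_v$, so $N=P=\widetilde P\leq T$, and $\mathfrak n$ is unchanged.

\begin{lemma}\label{lattice}
We have $\Phi(T)=T$. There are $c$ and $\X$ such that $\Psi=\Psi_{c,\X}$ satisfies $\Psi(T)=T$ and $\J_1(\Psi(A))=\J_1(N)$.
\end{lemma}
\begin{proof}
The group $\Phi(T)$ is the kernel of the action of $G$ on $H_1(N)$. Since $H_1(N)$ embeds in $H_1(T)$, we get $T\leq\Phi(T)$. The finitely generated linear group $G/T\cong G/\Phi(T)$ is Hopfian, so $\Phi(T)=T$. The same argument applies to every $\Psi_{c,\X}$.

It follows that $\J_1(N)$, like $\J_1(A)$, is a direct summand of $H_1(T)$. So it equals $\mathfrak n\cap H_1(T)$, and has the $\delta_v^{d_v}$ as a $\Z$-basis. Take $u,v,i$ as in Lemma \ref{shape}, and choose $d\in\D_u$ with $\lambda_i(d)=1$. By \eqref{ideal}, $[\delta_u^d,\delta_v^{d_v}]$ is now an integer multiple of $[\delta_u^{d_u},\delta_v^{d_v}]$. Hence $\lambda_i(d_u)=\pm1$. So each $d_u$ either takes values in $\{\pm1\}$, or has a zero and equals $\pm1_Z$ for a component $Z$.

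Suppose that $d_u$ is of the second kind. Let $X$ be the component of $u$ in the complement graph of $\Gamma\setminus Z$; then $|X|\geq2$. Apply Lemma \ref{shape} along the non-edges of $X$. For every $x\in X$, we find that $Z$ is a component of $\Gamma\setminus\st(x)$ and $d_x=\pm1_Z$. We also find that no vertex of $Z$ separates two vertices of $X$. So $X$ is reversible, provided that $|Z|\geq2$.

For distinct $w\leq s$, let $E_{sw}$ be the derivation of $\mathfrak a$ sending $w$ to $s$ and the other vertices to $0$. Its exponential is the action of $\tau_{sw}$, so $[E_{sw},\mathfrak n]\subseteq\mathfrak n$. Suppose $Z=\{w\}$, and choose non-adjacent $x,y\in X$. Both dominate $w$, and $[E_{yw},\delta_x^{1_Z}]$ sends $w$ to $[x,y]\neq0$. Its weight $\chi_w\chi_x\chi_y$ does not occur in $\mathfrak n$, a contradiction.

Let $\X$ be the collection of reversible sets obtained in this way. Put $c_u=d_u$ if $d_u$ is of the first kind, and let $c_u$ be the constant $d_u(Z)$ otherwise. By Lemma \ref{shape}, $c$ is a sign pattern, and $\hat c_u=d_u$ for all $u$. The invariance of $\mathfrak n$ under $\aut(\Gamma)$ shows that $\X$ is invariant and that $(\sigma c)_v=\pm c_v$.

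Finally, let $u\leq s$ be distinct. Evaluating on vertices gives $[E_{su},\delta_u^d]=\delta_s^{d^s}$, so $d_u^s$ is a multiple of $d_s$. If $u$ and $s$ lie in the same member of $\X$, then $c_u$ and $c_s$ are both constant. Otherwise $d_u^s=c_u^s$ by Lemma \ref{revlem}(3). This function has no zero, so $d_s=c_s$. In both cases $c_u^s=\pm c_s$, and $c$ is admissible.
\end{proof}

\begin{lemma}\label{rigid}
Any $\Phi\in\aut(G)$ with $\Phi(T)=T$ and $\J_1(\Phi(A))=\J_1(A)$ is inner.
\end{lemma}
\begin{proof}
Let $N=\Phi(A)$, $N_2=[N,N]$ and $N_3=[N,N_2]$. The map $H_1(N)\to H_1(T)$ is injective, so $N\cap[T,T]=N_2$. Choose $m_v\in N$ with $\J_1(m_v)=\J_1(v)$. The map $\J_2$ sends $N_2/N_3$ onto $\J_2([A,A])$. These are free abelian groups of the same rank, because $\mathfrak a$ is centreless, so the map is injective. Hence $[m_u,m_v]$ is congruent modulo $N_3$ to $[m_u,v]\in A\cap N_2$. The lower central series of $NA/A$ therefore stabilises at its second term. By Theorem \ref{torelli}, $NA/A$ is torsion-free abelian.

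Thus $NA/A$ is a quotient of the $I$-module $H_1(N)$. It is generated by the images of the $m_v$, and the image of $m_v$ commutes with $I_v=\ker\chi_v$. So $m_v$ normalises $A\rtimes I_v$. This group has finite index in the right-angled Coxeter group $A\rtimes I$ (see \cite{DJ}), so it has finitely many conjugacy classes of finite subgroups. Some element $g=am_v^k$, with $a\in A$ and $k\geq1$, therefore normalises $I_v$. As $g\in T$, it centralises $I_v$.

The fixed subgroup of $\iota_x$ is $A_{V\setminus\{x\}}$. So $g$ preserves $\langle v\rangle$ and each $\langle v,w\rangle$. As $g\in T$, it fixes $\st(v)$. An automorphism of a free group $\langle v,w\rangle$ that fixes $v$ sends $w$ to $v^iw^{\pm1}v^j$. Hence $g(w)=v^{d(w)}wv^{-d(w)}$ for $w\notin\st(v)$. The function $d$ agrees on adjacent vertices, since their images commute. So $g=\gamma_v^d$, and $d$ is constant because $\J_1(g)\in\J_1(A)$. Therefore $m_v^k\in A$, and so $m_v\in A$.

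This proves $\Phi(A)\leq A$. The same holds for $\Phi^{-1}$, so $\Phi$ is inner by Lemma \ref{extend}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for $k=0$]
Given $\Phi\in\aut(G)$, precompose it with exceptional automorphisms as in Lemma \ref{normalise}, and then with the twist given by Lemma \ref{istwist}. With $\Psi$ as in Lemma \ref{lattice}, the automorphism $\Psi^{-1}\Phi$ satisfies the hypotheses of Lemma \ref{rigid}, so it is inner. Hence the subgroup in Proposition \ref{lower} is all of $\out(G)$.
\end{proof}

\section{Proof of Theorem A: right-angled Artin groups with non-trivial centre}

The free abelian case is the theorem of Hua--Reiner. So let $\raag=\Z^k\times A_\Delta$, where $k\geq1$ and $\Delta$ is non-empty with no social vertex. The notation $A,G,I,\rho$ now refers to $\Delta$. By \cite[Proposition 3.2]{F},
\[\aut(\raag)=M\rtimes Q,\qquad M=\Hom(H_1(A),\Z^k),\qquad Q=\GL(k,\Z)\times G,\]
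where $(x,g)\cdot m=xm\rho(g)^{-1}$. Let $\zeta=(-1,1)\in Q$.

By \eqref{normal}, $A$ has no non-trivial soluble normal subgroup. Neither does $G$, since such a subgroup would meet $A$ trivially and so centralise it. Hence $M\rtimes\langle\zeta\rangle$ is the largest soluble normal subgroup of $\aut(\raag)$. Its elements of infinite order generate $M$, so $M$ is characteristic.

Following \cite{We,F}, call $(\theta,\phi)\in\aut(M)\times\aut(Q)$ \emph{compatible} if $\theta(q\cdot m)=\phi(q)\cdot\theta(m)$ for all $q$ and $m$. Let $\mathcal C$ be the group of compatible pairs, and let $\bar{\mathcal C}$ be its quotient by the pairs induced by elements of $Q$. The automorphisms of $M\rtimes Q$ inducing the trivial pair correspond to cocycles $Q\to M$, and conjugations by $M$ correspond to coboundaries. Thus
\begin{equation}\label{wells}
\out(\aut(\raag))\cong H^1(Q;M)\rtimes\bar{\mathcal C}.
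\end{equation}

\begin{lemma}\label{Hone}
Evaluation at $\zeta$ gives an isomorphism $H^1(Q;M)\cong(M/2M)^Q$. This group is $(\Z/2)^{\nd(\Delta)}$ if $k=1$, and is trivial if $k\geq2$.
\end{lemma}
\begin{proof}
As $\zeta$ is central and acts by $-1$, any cocycle $z$ satisfies $2z(q)=z(\zeta)-q\cdot z(\zeta)$. This identifies the cocycles with the elements of $M$ that are invariant modulo $2$, and the coboundaries with $2M$. For $k\geq2$, the group $\GL(k,\Z)$ fixes no non-zero vector modulo $2$. For $k=1$, an invariant is a function on the vertices of $\Delta$, with values in $\Z/2$, that is constant on orbits and vanishes on each vertex dominating another.
\end{proof}

\begin{lemma}\label{pairs}
The group $\bar{\mathcal C}$ is isomorphic to $\Sigma^*(\Delta)\times(\Z/2)^{\rev(\Delta)}$. Each of its elements is represented by a pair $(1,\phi)$ with $\phi(\zeta)=\zeta$.
\end{lemma}
\begin{proof}
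Let $(\theta,\phi)$ be compatible; we modify it freely by elements of $Q$. The kernel of the action of $Q$ on $M$ lies between $1\times A$ and $\langle\zeta\rangle\times G$, so its centraliser is $\GL(k,\Z)$. Hence $\phi$ preserves $\GL(k,\Z)$. Conjugation by $\theta$ then induces an automorphism of the ring spanned by $\GL(k,\Z)$ in $\mathrm{End}(M)$. This is the ring of $k\times k$ integer matrices, and all its automorphisms are inner. So we may assume that $\phi$ fixes $\GL(k,\Z)$ pointwise.

It follows that $\theta(m)=m\theta_0^{-1}$ and $\phi(x,g)=(\epsilon(g)x,\Phi(g))$, for some $\theta_0\in\aut(H_1(A))$, some character $\epsilon\colon G\to\{\pm1\}$, and some $\Phi\in\aut(G)$. Compatibility now reads
\begin{equation}\label{compat}
\theta_0\,\rho(g)\,\theta_0^{-1}=\epsilon(g)\,\rho(\Phi(g))\qquad(g\in G).
\end{equation}
By Section 4 we may assume that $\Phi=\Xi\Theta_f\Psi_{c,\X}$, where $\Xi$ is a product of distinct $\Xi_m$. Equation \eqref{compat} gives $\rho\Phi(A)\subseteq\{\pm1\}$. In Proposition \ref{exceptional}, $\rho(\xi(y))$ has infinite order for $y\neq1$, so $\Xi=1$. As $f(v)$ fixes $v$, we also get $f=1$. Thus $\Phi=\Psi_{c,\X}$, which fixes $I$ pointwise.

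We claim that $\theta_0$ is diagonal. If $\Delta$ has at least three vertices, comparing traces in \eqref{compat} gives $\epsilon(\iota_v)=1$, so $\theta_0$ commutes with $\rho(I)$. Otherwise $A=F_2$ and $\Phi$ is conjugation by some $\iota\in I$. Then $\rho(\iota)\theta_0$ centralises a finite index subgroup of $\GL(2,\Z)$, so it is scalar. This proves the claim. Modifying the pair by an element of $I$ multiplies each $c_v$ by a constant, and lets us assume $\theta_0=1$.

It remains to decide when $\rho\Psi_{c,\X}=\epsilon\rho$ for some character $\epsilon$. The matrix $\rho\Psi_{c,\X}(g)$ describes conjugation by $g$ on the abelianisation of $\langle p_v\mid v\in\Delta\rangle$, in the basis $(p_v)$. It equals $\rho(g)$ for inversions and partial conjugations. By \eqref{eta}, for $g=\tau_{su}$ it equals $\rho(g)^\eta$, where $c_u^s=\eta c_s$. For a symmetry $\sigma$ it is a signed permutation matrix, whose signs are those in $(\sigma c)_v=\pm c_v$. So $\epsilon$ exists if and only if $c$ is strict, and it is then unique.

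We obtain a homomorphism from the group of pairs $(c,\X)$, with $c$ strict, onto $\bar{\mathcal C}$. An element $(x,g)\in Q$ acts trivially on $M$ only if $x$ and $\rho(g)$ are the same scalar $\pm1$. So $(c,\X)$ lies in the kernel exactly when $\Psi_{c,\X}$ is conjugation by some $g$ with $\rho(g)=\pm1$. By Proposition \ref{lower}, this means that $\X=\emptyset$ and $c=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for $k\geq1$]
The representatives in Lemma \ref{pairs} do not change the value of a cocycle at $\zeta$. So the product \eqref{wells} is direct, and Lemmas \ref{Hone} and \ref{pairs} give the result.
\end{proof}

\section{Extremal behaviour}

We begin with two families of examples.

\textbf{Unions of cliques.} Let $k=2$, and let $\Delta$ be a disjoint union of $d\geq2$ complete graphs of distinct sizes, each with at least two vertices. There are no reversible sets, and a strict pattern amounts to one sign for each component. So $r(\Gamma)=d-1$. The subgroup found by Fullarton \cite[Section 3]{F} for these graphs is therefore the whole group.

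\textbf{Austere graphs.} Let $\Gamma$ be austere, with $n\geq2$ vertices and $e$ edges. Every ordered pair of non-adjacent vertices gives a twisting pair, and the other terms in Theorem \ref{A} vanish. So
\begin{equation}\label{austere}
r(\Gamma)=n(n-1)-2e.
\end{equation}
In this case the automorphisms of Bregman--Fullarton represent every outer automorphism.

\begin{proof}[Proof of Theorem \ref{B}]
The first family and the free groups realise every rank. Now let $n\geq31$, and write $\nu(s)$ for the number of non-neighbours of a vertex $s$.

Suppose first that $\Gamma$ has no social vertex. Call $s$ \emph{good} if $\Gamma\setminus\st(s)$ is connected, $\{s\}$ is a cluster, and $\aut(\Gamma)$ fixes $s$. Call $s$ \emph{bad} otherwise. We claim that
\begin{equation}\label{share}
r(\Gamma)\leq\sum_{s\text{ good}}\nu(s)+\frac12\sum_{s\text{ bad}}\nu(s).
\end{equation}
Consider an orbit of clusters whose vertices all have connected star complements. It contributes at most $\min\nu(s)$ to $\tw(\Gamma)+\ex(\Gamma)$, where the minimum is over its vertices. Unless the orbit is a single good vertex, this is at most half the sum of these $\nu(s)$.

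The other two terms involve only vertices $s$ with $\Gamma\setminus\st(s)$ disconnected. If $s$ lies in a reversible set, then $c_s$ is constant, and the set contributes at most $1\leq\nu(s)/2$. If $\Gamma\setminus\st(s)$ has a singleton component $\{u\}$, then $u\leq s$, and $c_s=\pm c_u^s$ is constant by Lemma \ref{shared}. Otherwise $c_s$ is given by at most $\nu(s)/2$ signs. This proves \eqref{share}.

A good vertex has valence at least two, since a vertex of smaller valence is dominated by another. If there are $b\geq1$ bad vertices, \eqref{share} gives
\[n(n-1)-r(\Gamma)\geq2(n-b)+\tfrac12b(n-1)>2n+4,\]
that is, $r(\Gamma)<(n+1)(n-4)$. If there are none, $\Gamma$ is austere. A graph with all valences at least two and with at most $n+1$ edges has a non-trivial symmetry, because each component is a cycle or a subdivided theta graph, dumbbell or figure eight. So $e\geq n+2$. By \eqref{austere}, $r(\Gamma)\leq(n+1)(n-4)$, with equality if and only if $e=n+2$.

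Now suppose that $\Gamma$ has a social vertex. The count above gives $\rev(\Delta)+\dim\Sigma(\Delta)\leq n^2/2$, and clearly $\dim\Sigma^*(\Delta)\leq\dim\Sigma(\Delta)+n$. Hence $r(\Gamma)\leq n^2/2+2n<(n+1)(n-4)$. This bound also holds for complete graphs.

It remains to find an austere graph with $n+2$ edges. Subdivide the six edges of $K_4$ into paths of lengths $3,4,5,6,7$ and $n-23$. The resulting graph has $n$ vertices and $n+2$ edges. It has no non-trivial symmetry, as the six lengths are distinct. It has no dominated vertex, as its valences are at least two and its girth exceeds four. Each star contains at most one of the four original vertices, and its removal leaves the graph connected.
\end{proof}

\end{document}
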